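# Bogomolov's inequality on product type varieties: all polarizations and Higgs sheaves of all ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. M. Sun proved Bogomolov's inequality in characteristic $p$ on finite separable images of products of curves. In dimension at least three, his theorem requires a polarization of product type. We remove this hypothesis. We also extend the inequality to Higgs sheaves and integrable connections of every rank, to generically finite images, and to products with further kinds of factors, including all Frobenius split varieties.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Varieties are smooth, projective and connected unless stated otherwise.

Let $X$ have dimension $n\ge2$. A *polarization* is a tuple $\mathbf H=(H_1,\dots,H_{n-1})$ of nef divisors whose product is numerically nonzero. It is *ample* if all the $H_i$ are ample. Put
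$$\alpha=H_1\cdots H_{n-1},\qquad \gamma=H_2\cdots H_{n-1},\qquad \deg E=c_1(E)\alpha,\qquad \mu(E)=\frac{\deg E}{\operatorname{rk}E},$$
and $\Delta(E)=c_1(E)^2-2\operatorname{rk}(E)\operatorname{ch}_2(E)$.

A *Higgs sheaf* is a torsion-free coherent sheaf $E$ with an $\mathcal O_X$-linear map $\theta:E\to E\otimes\Omega_X$ whose contractions $\theta_u$, $u\in T_X$, commute. It is *semistable* if $\mu(W)\le\mu(E)$ for all nonzero $\theta$-invariant subsheaves $W$. Ordinary semistable sheaves are the case $\theta=0$. Consider the following property.

> $(B_r)$: For every polarization and every semistable Higgs sheaf $E$ of rank at most $r$ on $X$, one has $\Delta(E)\gamma\ge0$.

### Previous results

In characteristic $p$, Bogomolov's inequality $\Delta(E)\gamma\ge0$ can fail even when $\theta=0$. The best positive results I know are the following.

* Langer proved it for strongly semistable sheaves [L04]. By Mehta–Ramanathan [MR], this covers all semistable sheaves when $\mu_{\max}(\Omega_X)\le0$. By a recent theorem of Jovinelly–Lehmann–Riedl [JLR, §3], it also covers all semistable sheaves when $X$ is *$F$-split*, that is, when $\mathcal O_X\to F_*\mathcal O_X$ splits.
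* Langer proved it for Higgs sheaves of rank at most $p$ when $X$ lifts to $W_2(k)$ [L15]. The rank bound cannot be dropped [Su, §7].
* Langer proved it for sheaves on surfaces that are neither of general type nor quasi-elliptic of Kodaira dimension one [L16].
* Sun proved $\Delta(E)H^{n-2}\ge0$ for $H$-semistable sheaves when there is a finite separable surjection $f:C_1\times\dots\times C_n\to X$ from a product of curves **and $f^*H$ is a sum of pullbacks of ample divisors on the $C_i$** [Su, Theorem 1.2]. For $n=2$ he removed the condition on $H$ and allowed birational modifications [Su, Theorem 1.3].
* Koseki proved an inequality with an error term on arbitrary varieties. On hypersurfaces he proved a variant which gives the usual inequality when the hyperplane class generates the Picard group [Ko].

### New results

**Theorem A.** *Let $P$ be a finite product of varieties, each of which is*

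*(a) a curve, or more generally a variety $Y$ with $H^2(Y,\operatorname{Sym}^mT_Y)=0$ for all $m\ge1$; or*

*(b) an $F$-split variety; or*

*(c) a variety with nef tangent bundle.*

*Let $f:P\to X$ be a surjective, generically finite, separable morphism, with $n=\dim X\ge2$. Then for every polarization on $X$ and every semistable Higgs sheaf $E$, of any rank,*
$$\Delta(E)\,H_2\cdots H_{n-1}\ge0 .$$
*The same holds for semistable torsion-free sheaves with an integrable connection.*

Theorem A improves Sun's main theorem in three ways.

1. **The polarization is arbitrary.** For $n\ge3$ this is new already for ordinary sheaves on a product of curves. For example, on the symmetric power $C^{(n)}$ of a curve of positive genus, Sun's theorem covers a single ray in an ample cone of dimension at least two. Theorem A covers the whole cone.
2. **Higgs fields and connections are allowed in every rank.** For ranks greater than $p$ this is new already on a product of two curves.
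3. **More varieties are covered.** The map $f$ need not be finite, and the three types of factor can be mixed.

Theorem A follows from a general criterion. The *splitting modules* in its statement are defined in Section 3. They describe splittings of the Azumaya algebra of crystalline differential operators [BMR] on infinitesimal neighborhoods of the zero section of the cotangent bundle.

**Theorem B.** *Suppose that $Y$ has a splitting module of order $r$, that $Z_1$ is $F$-split, and that $T_{Z_2}$ is nef. If $Y\times Z_1\times Z_2$ has dimension at least two, it satisfies $(B_r)$. Any of the factors may be a point.*

**Corollary C.**

1. *Let $P$ be a surface as in Theorem A. Every surface $S$ admitting a dominant separable rational map $P\dashrightarrow S$ satisfies $(B_r)$ for all $r$.*
2. *Let $X\subset\mathbb P^N$ be a complete intersection of dimension $n\ge2$, cut out by forms of a common degree $d$ prime to $p$. Suppose their coefficients are algebraically independent over $\mathbb F_p$. Let $H$ be the hyperplane class. Then $\Delta(E)H^{n-2}\ge0$ for every $H$-semistable Higgs sheaf $E$.*

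### Method and credits

We follow the strategy of [L15], which uses the Higgs–de Rham flow of Lan–Sheng–Zuo [LSZ]. There the bound $r\le p$ comes from the inverse Cartier transform of Ogus–Vologodsky [OV], which needs Higgs fields of small nilpotency order.

On a curve, the splitting behind that transform extends to every order; compare the splittings on spectral curves in [BB, Gr]. Our first observation is that such splittings pass to products, so the flow exists on a product of curves in every rank. Our second is that the flow can be run in the $Y$-direction alone while the polarization changes. This lets us add the factors $Z_1$ and $Z_2$. For $Z_1$ we use a relative form of the foliation argument of [JLR].

## 2. Preliminaries

**Boundedness.** Let $E$ be torsion-free and let $\beta$ be a product of $n-1$ nef divisors. Then the integers $c_1(W)\beta$, for $W\subset E$, are bounded above. Indeed, embed $E$ in $\mathcal O(D)^{\oplus N}$. Then $\operatorname{rk}(W)D-c_1(W)$ is effective.

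**Hodge index theorem.** The form $q(\xi)=\xi^2\gamma$ on $N^1(X)_{\mathbb R}$ has at most one positive eigenvalue. For ample $H_i$ this follows by restricting to a surface, and in general by taking a limit. Consequently
$$\xi\alpha=0\ \Longrightarrow\ \xi^2\gamma\le0. \tag{1}$$
To see this, suppose $q(\xi)>0$. Then $q$ is negative semidefinite on $\xi^\perp$. This subspace contains $H_1$, and $q(H_1)\ge0$. So $H_1$ lies in the kernel of $q$, contradicting $\alpha\not\equiv0$.

For an ample polarization, (1) gives
$$(H_1\alpha)(\xi^2\gamma)\le(\xi\alpha)^2\quad\text{for all }\xi. \tag{2}$$

**Filtrations.** Let $E$ have rank $r$ and a filtration with quotients $G_i$ of ranks $r_i>0$. With $\xi_i=c_1(G_i)/r_i$, additivity of the Chern character gives
$$\frac{\Delta(E)}r=\sum_i\frac{\Delta(G_i)}{r_i}-\frac1r\sum_{i<j}r_ir_j(\xi_i-\xi_j)^2. \tag{3}$$

**Cartier descent** [Ka, Theorem 5.1]. Let $\phi$ be the relative Frobenius of a smooth morphism. The functor $G\mapsto(\phi^*G,\nabla^{\rm can})$ is an equivalence from quasi-coherent sheaves to quasi-coherent sheaves with an integrable relative connection of zero $p$-curvature. Its inverse takes horizontal sections. In particular, every $\nabla^{\rm can}$-invariant subsheaf of $\phi^*G$ is the pullback of a subsheaf of $G$.

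**Lemma 2.1.** *It suffices to check $(B_r)$ for ample polarizations and reflexive Higgs sheaves.*

*Proof.* A semistable Higgs sheaf has a filtration with stable torsion-free quotients of the same slope. By (1) and (3), we may assume $E$ is stable. Then $\mu(W)\le\mu(E)-1/r^2$ for every invariant $W$ with $0<\operatorname{rk}W<\operatorname{rk}E$.

Fix an ample divisor $A$. By boundedness, $E$ remains stable for $(H_i+tA)_i$ when $t>0$ is small and rational. Clearing denominators and letting $t\to0$ reduces us to ample polarizations.

Finally, $E^{**}$ is a semistable Higgs sheaf, and $\Delta(E)-\Delta(E^{**})=2\operatorname{rk}(E)\operatorname{ch}_2(E^{**}/E)$ is an effective cycle. ∎

The next lemma is a version of Simpson's filtration theorem [Si], established in characteristic $p$ in [L14, LSZ]. We give a short proof in the generality needed. It combines Simpson's modification with an extremal argument; compare [CW].

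**Lemma 2.2.** *Let $d_0:\mathcal O_X\to\Omega_X$ be a $k$-derivation, possibly zero. Let $V$ be torsion-free of rank $r$, and let $\delta:V\to V\otimes\Omega_X$ be a $k$-linear map with*
$$\delta(fs)=f\delta(s)+s\otimes d_0f .$$
*Assume that $T_X$ locally has a basis $(u_i)$ for which the operators $\delta_{u_i}$ commute. Assume also that $\mu(W)\le\mu(V)$ for all nonzero $\delta$-invariant $W\subset V$.*

*Then there is a semistable Higgs sheaf $(E,\theta)$ with $[E]=[V]$ in $K(X)$, on which every product of $r$ operators $\theta_u$ vanishes.*

*Proof.* Put $\nu(W)=\deg W-\mu(V)\operatorname{rk}W\in\frac1r\mathbb Z$. Consider decreasing filtrations $(V^i)_{i\in\mathbb Z}$ by saturated subsheaves such that
$$V^i=V\ \ (i\ll0),\qquad V^i=0\ \ (i\gg0),\qquad \delta V^i\subset V^{i-1}\otimes\Omega_X .$$
A filtration with a single jump is an example. Attach to each such filtration the finite sum $\Sigma=\sum_i\nu(V^i)$.

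If $V^i=V^{i-1}$, then $V^i$ is invariant, so $\nu(V^i)\le0$. There are at most $r$ other indices, and $\nu$ is bounded above on subsheaves of $V$. Hence $\Sigma$ is bounded above. Choose a filtration that maximizes it.

Let $E^i=V^i/V^{i+1}$ and $E=\bigoplus E^i$. The map $\delta$ induces a Higgs field with $\theta E^i\subset E^{i-1}\otimes\Omega_X$. At most $r$ of the $E^i$ are nonzero, so every product of $r$ operators $\theta_u$ vanishes.

Suppose $W\subset E$ is invariant and $\nu(W)>0$. Let $W^i\subset E^i$ be the saturation of the projection of $W\cap\bigoplus_{j\ge i}E^j$. Then $\theta W^i\subset W^{i-1}\otimes\Omega_X$ and $\sum\nu(W^i)\ge\nu(W)>0$.

Let $\widetilde V^{i+1}\subset V^i$ be the preimage of $W^i$. The $\widetilde V^i$ form a filtration of the same kind, and its sum is $\Sigma+\sum\nu(W^i)>\Sigma$. This contradicts maximality. ∎

## 3. Splitting modules

Let $F:Y\to Y'$ be the relative Frobenius over $k$. Set
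$$R_r=\operatorname{Sym}^\bullet T_{Y'}/\operatorname{Sym}^{\ge r}T_{Y'},\qquad \mathcal R_r=F^*R_r,$$
and let $I$ denote the ideal of elements of positive degree. A local vector field $v$ on $Y$ gives a local section $v^{(p)}=1\otimes v$ of $F_{\rm abs}^*T_Y=F^*T_{Y'}$. These sections generate $\mathcal R_r$ as an $\mathcal O_Y$-algebra.

**Definition.** A *splitting module of order $r$* on $Y$ is an invertible $\mathcal R_r$-module $M$ with an $R_r$-linear integrable connection $\nabla:M\to M\otimes\Omega_Y$, such that

1. the $p$-curvature $\nabla_v^p-\nabla_{v^p}$ is multiplication by $v^{(p)}$, for every local vector field $v$;
2. $M/IM\cong\mathcal O_Y$.

Both sides of condition 1 are additive and $p$-linear in $v$, so it can be checked on a basis. Existence of a splitting module is preserved by Frobenius twists of $Y$, since these are base changes along automorphisms of $k$.

**Proposition 3.1.**

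1. *If $H^2(Y,\operatorname{Sym}^mT_Y)=0$ for $1\le m<r$, then $Y$ has a splitting module of order $r$.*
2. *If $Y_1$ and $Y_2$ have splitting modules of order $r$, then so does $Y_1\times Y_2$.*

*In particular, a product of curves has splitting modules of every order.*

*Proof.* We prove (1) in three steps.

*Local existence.* Let $t_i$ be étale coordinates on an open subset of $Y$, with dual vector fields $\partial_i$. Put $\eta_i=\partial_i^{(p)}$, a horizontal nilpotent section of $\mathcal R_r$. On $\mathcal R_r$ define
$$\nabla=\nabla^{\rm can}+\sum_i h_i\,dt_i,\qquad h_i=-\sum_{j\ge0}t_i^{\,p^{j+1}-1}\eta_i^{\,p^j}.$$
The sums are finite. The connection is integrable because $\partial_lh_i=0$ for $l\ne i$. We have $\partial_i^p=0$, so Jacobson's formula and $(p-1)!=-1$ give
$$\nabla_{\partial_i}^p=h_i^p+\partial_i^{p-1}h_i
=-\sum_{j\ge1}t_i^{\,p^{j+1}-p}\eta_i^{\,p^j}+\sum_{j\ge0}t_i^{\,p^{j+1}-p}\eta_i^{\,p^j}=\eta_i .$$
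Thus splitting modules exist locally, compatibly for all orders.

*Local uniqueness.* Let $M_1,M_2$ be splitting modules of order $m$ on an open set. The connection on $\mathcal Hom_{\mathcal R_m}(M_1,M_2)$ has zero $p$-curvature. By Cartier descent, this sheaf is $F^*N$, where $N$ is the $R_m$-module of horizontal homomorphisms. The map $R_m\to\mathcal R_m$ is faithfully flat, so $N$ is invertible.

The generators of $N$ are exactly the horizontal isomorphisms. Hence $M_1$ and $M_2$ are Zariski-locally isomorphic, and their automorphism sheaf is $R_m^\times$. Cartier descent also shows that the formation of $N$ commutes with reduction to lower order. Therefore, on an affine open set, an isomorphism between reductions lifts to an isomorphism.

*Gluing.* The module $(\mathcal O_Y,d)$ has order $1$. Suppose $M$ is a global splitting module of order $m<r$. On a suitable affine cover $(U_i)$ it lifts to modules $\widetilde M_i$ of order $m+1$. Its gluing maps lift to isomorphisms $g_{ij}$ on the affine sets $U_i\cap U_j$.

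The automorphisms $g_{ij}g_{jl}g_{li}$ form a Čech $2$-cocycle with values in
$$\ker(R_{m+1}^\times\to R_m^\times)\cong\operatorname{Sym}^mT_{Y'}.$$
By hypothesis this cocycle is a coboundary. After correcting the $g_{ij}$, the $\widetilde M_i$ glue to a lift of $M$. This proves (1).

For (2), let $M_i$ be a splitting module on $Y_i$. Give $M_1\boxtimes M_2$ the product connection and reduce it modulo $I^r$. The result is invertible over the algebra $\mathcal R_r$ of $Y_1\times Y_2$, and it is trivial modulo $I$. The $p$-curvature condition holds for vector fields coming from either factor, and these give a local basis of the tangent bundle. ∎

**Examples.** Every projective bundle $\pi:Y\to C$ over a curve is of type (a). Indeed, $\operatorname{Sym}^mT_Y$ has a filtration with quotients $\operatorname{Sym}^iT_{Y/C}\otimes\pi^*T_C^{\otimes(m-i)}$. These have no higher direct images, by the Euler sequence.

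A lifting of $Y$ to $W_2(k)$ gives a splitting module of order $p$, by [OV, Theorem 2.8]. Thus Theorem B also recovers Langer's inequality in rank at most $p$. We do not use this fact.

## 4. A partial Higgs–de Rham flow

**Proposition 4.1.** *Let $Y$ have a splitting module of order $r$, let $Z$ be any variety, and put*
$$\phi=F\times\mathrm{id}:Y\times Z\to Y'\times Z .$$
*Let $E$ be an $\mathbf H$-semistable Higgs sheaf of rank at most $r$ on $Y'\times Z$. Then there is a $\phi^*\mathbf H$-semistable Higgs sheaf $E_1$ on $Y\times Z$ with $[E_1]=\phi^*[E]$.*

*Proof.* By Lemma 2.2 with $d_0=0$, we may assume that every product of $r$ operators $\theta_u$ vanishes on $E$. Write $R$, $\mathcal R$ and $M$ for the pullbacks to the products of $R_r$, $\mathcal R_r$ and the splitting module. The operators $\theta_v$, $v\in T_{Y'}$, make $E$ an $R$-module.

For a coherent $R$-module $G$, define
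$$\mathsf C(G)=M\otimes_{\mathcal R}\phi^*G .$$
This functor is exact, because $\phi$ is flat and $M$ is invertible. If $IG=0$, then $\mathsf C(G)\cong\phi^*G$. Filtering by the submodules $I^jG$ gives
$$[\mathsf C(G)]=\phi^*[G]. \tag{4}$$

Let $V=\mathsf C(E)$. It is locally isomorphic to $\phi^*E$, so it is torsion-free.

The map $\phi$ is the relative Frobenius of $Y\times Z$ over $Z$. The connection on $M$ and the canonical relative connection on $\phi^*E$ both satisfy the Leibniz rule over $(\mathcal R,\nabla^{\rm can})$. They therefore induce an integrable relative connection $\nabla$ on $V$. Its $p$-curvature along $v\in T_Y$ is multiplication by $v^{(p)}$.

For local vector fields $w$ on $Z$, the operators $1\otimes\phi^*\theta_w$ on $V$ commute with each other and with $\nabla$. They define an $\mathcal O$-linear map $\theta_Z:V\to V\otimes\mathrm{pr}_Z^*\Omega_Z$. Then $\delta=\nabla+\theta_Z$ is an operator as in Lemma 2.2, where $d_0$ is the differential in the $Y$-direction.

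It remains to check the slope hypothesis of that lemma. Let $0\ne W\subset V$ be $\delta$-invariant. It is preserved by the $p$-curvature of $\nabla$, so it is an $\mathcal R$-submodule. Hence
$$M^{-1}\otimes_{\mathcal R}W\subset\phi^*E$$
is preserved by the canonical connection. By Cartier descent it equals $\phi^*G$ for some $G\subset E$.

The subsheaf $\phi^*G$ is preserved by $\mathcal R$ and by the operators $\phi^*\theta_w$. By faithful flatness, $G$ is $\theta$-invariant. Also $W=\mathsf C(G)$, so (4) gives
$$\mu_{\phi^*\mathbf H}(W)=\deg(\phi)\,\mu_{\mathbf H}(G)\le\deg(\phi)\,\mu_{\mathbf H}(E)=\mu_{\phi^*\mathbf H}(V).$$
Lemma 2.2 applied to $(V,\delta)$ now gives $E_1$. ∎

## 5. An estimate whose error comes from one factor

In this section $X=Y\times Z_1\times Z_2$, where $Y$ is arbitrary, $Z_1$ is $F$-split and $T_{Z_2}$ is nef. Write $T_X=T_Y\oplus T_1\oplus T_2$ for the corresponding decomposition.

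Fix an ample polarization on $X$. Fix also a nef divisor $A$ on $Y$ such that $T_Y(A)$ is globally generated. Put $a=\mathrm{pr}_Y^*A\cdot\alpha\ge0$.

**Proposition 5.1.** *Every semistable Higgs sheaf $E$ of rank at most $r$ on $X$ satisfies*
$$(H_1\alpha)\,\Delta(E)\gamma\ \ge\ -r^4p^{2n}a^2 .$$

Here $F$ denotes the absolute Frobenius. A torsion-free sheaf is *strongly semistable* if all its Frobenius pullbacks are semistable. We use three known results about ordinary torsion-free sheaves, valid for every ample polarization $(H_1,\dots,H_{n-1})$.

* **(L1)** For $e\gg0$, the Harder–Narasimhan quotients of $F^{e*}E$ are strongly semistable [L04, Theorem 2.7].
* **(L2)** If $G$ is strongly semistable, then $\Delta(G)\gamma\ge0$ [L04, Theorem 3.2].
* **(L3)** The tensor product of strongly semistable sheaves, modulo torsion, is strongly semistable [RR], [L04, Theorem 6.1].

For $e$ as in (L1), write the Harder–Narasimhan slopes of $F^{e*}E$ as $p^e\lambda_1>\dots>p^e\lambda_s$. We call the $\lambda_i$ the *asymptotic slopes* of $E$. They do not depend on $e$, and they satisfy $\lambda_{\min}\le\mu_{\min}\le\mu_{\max}\le\lambda_{\max}$. Moreover,
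$$\mu_{\max}(\mathcal Hom(G,Q))\le\lambda_{\max}(Q)-\lambda_{\min}(G). \tag{5}$$
Indeed, by (L1) and (L3), for large $e$ the sheaf $F^{e*}\mathcal Hom(G,Q)$ is filtered, outside codimension two, by semistable sheaves of slope at most $p^e$ times the right side.

**Lemma 5.2.** *Let $\mathcal K\subset T_1$ be saturated and closed under brackets and $p$-th powers. Then $\deg(T_1/\mathcal K)\ge0$.*

*Proof* (compare [JLR, Lemma 3.1]). Let $\rho:X\to X^\sharp=Y\times Z_1'\times Z_2$ be the Frobenius in the factor $Z_1$. It factors as
$$X\xrightarrow{\ \pi\ }N\xrightarrow{\ g\ }X^\sharp,$$
where $N=X/\mathcal K$ is normal. The canonical bundle formula for foliations [Ek, Corollary 3.4] gives, outside codimension two,
$$\pi^*K_N=K_X-(p-1)c_1(\mathcal K),\qquad \rho^*K_{X^\sharp}=K_X-(p-1)c_1(T_1).$$

The $F$-splitting of $Z_1$ splits $\mathcal O_{X^\sharp}\to\rho_*\mathcal O_X$. This splitting restricts to a nonzero map $g_*\mathcal O_N\to\mathcal O_{X^\sharp}$. By duality for the finite map $g$, the class $K_N-g^*K_{X^\sharp}$ is effective. Its pullback to $X$ is $(p-1)c_1(T_1/\mathcal K)$. ∎

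**Lemma 5.3.** *Let $E$ be torsion-free with asymptotic slopes $\lambda_1>\dots>\lambda_s$. If $\lambda_i-\lambda_{i+1}>a$, then there is a saturated subsheaf $G\subset E$ with $\lambda_{\min}(G)=\lambda_i$ and $\lambda_{\max}(E/G)=\lambda_{i+1}$.*

*Proof.* Take $e$ as in (L1), and let $G_e$ be the $i$-th Harder–Narasimhan term of $F^{e*}E$. Let $j\ge0$ be minimal such that $G_e$ is the pullback of a subsheaf $G_j\subset F^{j*}E$. The quotient $Q_j=F^{j*}E/G_j$ is torsion-free by faithful flatness. It suffices to show that $j=0$.

Suppose $j\ge1$. By Cartier descent, $G_j$ is not preserved by the canonical connection. So the induced $\mathcal O_X$-linear map
$$\beta:T_X\to\mathcal Hom(G_j,Q_j)$$
is nonzero. By (5), every nonzero subsheaf of the target has slope at most $-p^j(\lambda_i-\lambda_{i+1})<-a$.

Torsion-free quotients of $T_Y$ have slope at least $-a$. Those of the nef bundle $T_2$ have slope at least $0$. Hence $\beta$ vanishes on $T_Y$ and on $T_2$.

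The kernel of $\beta|_{T_1}$ is saturated, and it consists of the vector fields in $T_1$ that preserve $G_j$. It is closed under brackets and $p$-th powers, because the canonical connection has zero curvature and zero $p$-curvature. By Lemma 5.2, $\beta(T_1)$ has nonnegative degree, so it is zero. Thus $\beta=0$, a contradiction. ∎

**Lemma 5.4.** *We have $\mu_{\min}(T_X)\ge-p^na$.*

*Proof.* Only $T_1$ needs an argument, and we may assume $T_1\neq0$. Let $\lambda_1>\dots>\lambda_s$ be its asymptotic slopes, so $s\le n$. We show by induction that $\lambda_i\ge-p^{i-1}a$.

Lemma 5.2 with $\mathcal K=0$ gives $\lambda_1\ge\mu(T_1)\ge0$.

Suppose the claim holds for $i$, but $\lambda_{i+1}<-p^ia$. Then
$$\lambda_i-\lambda_{i+1}>a,\qquad 2\lambda_i>\lambda_{i+1},\qquad p\lambda_i>\lambda_{i+1}.$$
By the first inequality, Lemma 5.3 gives a subsheaf $G\subset T_1$.

The bracket induces an $\mathcal O_X$-linear map $G\to\mathcal Hom(G,T_1/G)$. It vanishes by (5) and the second inequality. The $p$-th power then induces an $\mathcal O_X$-linear map $F^*G\to T_1/G$. It vanishes by the third inequality.

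So Lemma 5.2 gives $\deg(T_1/G)\ge0$. This contradicts $\mu(T_1/G)\le\lambda_{i+1}<0$. ∎

*Proof of Proposition 5.1.* Let $\lambda_i$ be the asymptotic slopes of the sheaf underlying $E$. We claim that $\lambda_i-\lambda_{i+1}\le p^na$ for all $i$.

If not, take $G\subset E$ as in Lemma 5.3. The Higgs field induces a map $T_X\to\mathcal Hom(G,E/G)$, which vanishes by (5) and Lemma 5.4. So $G$ is $\theta$-invariant. But $\mu(G)\ge\lambda_i>\lambda_{i+1}\ge\mu(E/G)$, contradicting semistability. This proves the claim.

Now apply (3) to the Harder–Narasimhan filtration of $F^{e*}E$ for $e\gg0$. Using (L2), (2) and $\Delta(F^{e*}E)=p^{2e}\Delta(E)$, we get
$$(H_1\alpha)\,\Delta(E)\gamma\ \ge\ -\sum_{i<j}r_ir_j(\lambda_i-\lambda_j)^2\ \ge\ -r^4p^{2n}a^2 .\qquad∎$$

## 6. Proofs of the theorems

*Proof of Theorem B.* Put $Z=Z_1\times Z_2$, $X=Y\times Z$ and $m=\dim Y$. By Lemma 2.1 we may assume that $\mathbf H$ is ample. Let $E$ be a semistable Higgs sheaf of rank at most $r$. Choose $A$ and $a$ as in Section 5.

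Let $Y_e$ be the Frobenius twists of $Y$ defined by $Y_0=Y$ and $Y_{e+1}'=Y_e$. Let $A_e$ be the corresponding twist of $A$. Then $A_e$ is nef and $T_{Y_e}(A_e)$ is globally generated.

The iterated partial Frobenius $\Phi_e:Y_e\times Z\to X$ is finite of degree $p^{em}$, and $\Phi_e^*A\sim p^eA_e$. The polarization $\Phi_e^*\mathbf H$ is ample. Applying Proposition 4.1 $e$ times gives a $\Phi_e^*\mathbf H$-semistable Higgs sheaf $E_e$ with $[E_e]=\Phi_e^*[E]$.

The projection formula gives
$$\Phi_e^*H_1\cdot\Phi_e^*\alpha=p^{em}H_1\alpha,\qquad
\Delta(E_e)\cdot\Phi_e^*\gamma=p^{em}\Delta(E)\gamma,\qquad
A_e\cdot\Phi_e^*\alpha=p^{e(m-1)}a .$$
Apply Proposition 5.1 to $E_e$ and divide by $p^{2em}$:
$$(H_1\alpha)\,\Delta(E)\gamma\ \ge\ -\frac{r^4p^{2n}a^2}{p^{2e}} .$$
Since $H_1\alpha>0$, letting $e\to\infty$ gives $\Delta(E)\gamma\ge0$. ∎

**Lemma 6.1.** *Let $f:P\to X$ be a surjective, generically finite, separable morphism of varieties. If $P$ satisfies $(B_r)$, then so does $X$.*

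*Proof.* By Lemma 2.1, take $\mathbf H$ ample and $E$ reflexive and semistable. Then $f^*\mathbf H$ is a polarization on $P$. Let $E_P$ be $f^*E$ modulo torsion, with the Higgs field induced by $f^*\Omega_X\to\Omega_P$.

We first show that $E_P$ is semistable. Let $L$ be a Galois closure of $k(P)/k(X)$. Choose an open set $U\subset X$, with complement of codimension at least two, such that $f$ is finite over $U$, $E|_U$ is locally free, and the normalization $\widetilde U$ of $U$ in $L$ is smooth. The map $g:\widetilde U\to U$ factors through $f^{-1}(U)$ by finite flat maps.

Define the degree of a sheaf $W$ on $\widetilde U$ as $g_*c_1(W)\cdot\alpha$, using $\operatorname{Cl}(U)=\operatorname{Cl}(X)$. By the projection formula, pullback from $P$ multiplies degrees by $[L:k(P)]$, and pullback from $X$ multiplies them by $[L:k(X)]$.

If $E_P$ were unstable, then $g^*E$ would be unstable. Degrees of its subsheaves are bounded above, as in Section 2. So it has a unique maximal destabilizing Higgs subsheaf, which is saturated and Galois invariant. By Galois descent at the generic point, this subsheaf is $g^*G$ for a saturated $G\subset E$. Since $g$ is generically étale, $G$ is $\theta$-invariant. It destabilizes $E$, a contradiction.

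Since $E$ is reflexive, it is locally free outside a closed set $B$ of codimension at least three. The class $\Delta(E_P)-f^*\Delta(E)$ vanishes on $P\setminus f^{-1}(B)$. It is therefore represented by an $(n-2)$-cycle on $f^{-1}(B)$, and the pushforward of that cycle to $X$ is zero. Hence
$$\deg(f)\,\Delta(E)\gamma=\Delta(E_P)\,f^*\gamma\ge0 .\qquad∎$$

*Proof of Theorem A.* Group the factors by type to write $P=Y\times Z_1\times Z_2$. By Proposition 3.1, $Y$ has splitting modules of every order. The product $Z_1$ is $F$-split, and $T_{Z_2}$ is nef. Theorem B and Lemma 6.1 give $(B_r)$ on $X$ for every $r$.

For a semistable sheaf with an integrable connection, Lemma 2.2 with $d_0=d$ gives a semistable Higgs sheaf with the same Chern character. ∎

## 7. Surfaces and complete intersections

*Proof of Corollary C(1).* Resolve the rational map by blowing up points. By Lemma 6.1, it suffices to show that $(B_r)$ passes from a surface $S$ to its blow-up $\pi:\widetilde S\to S$ at a point. We adapt [L16, §6] to Higgs sheaves.

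Let $C$ be the exceptional curve, let $H_0$ be ample on $S$, and put $H'=\pi^*H_0$.

First let $E$ be an $H'$-semistable Higgs sheaf of rank $s\le r$. After twisting by a multiple of $C$, we may assume that $c_1(E)=\pi^*D+lC$ with $0\le l<s$. The Higgs field extends across the blown-up point to $G=(\pi_*E)^{**}$. Saturated invariant subsheaves of $E$ and $G$ correspond and have the same degrees. So $G$ is $H_0$-semistable.

Since $R^1\pi_*E$ and $G/\pi_*E$ have finite length, $\chi(E)\le\chi(G)$. By Riemann–Roch, this says $\operatorname{ch}_2(E)+l/2\le\operatorname{ch}_2(G)$. Hence
$$\Delta(E)\ge\Delta(G)+l(s-l)\ge0 .$$

Now let $H$ be ample on $\widetilde S$, and let $E$ be $H$-semistable but not $H'$-semistable. We use induction on the rank, for all ample $H$ simultaneously. For a nonzero saturated invariant subsheaf $W$, put
$$x(W)=\mu_H(E)-\mu_H(W)\ge0,\qquad y(W)=\mu_{H'}(W)-\mu_{H'}(E).$$
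Both numbers lie in $\frac1{r!}\mathbb Z$, and $y$ is bounded above. So $x/y$ attains its minimum $t\in\mathbb Q_{\ge0}$ on the set where $y>0$, say at $W_0$.

Then $E$, $W_0$ and $E/W_0$ are semistable of the same slope for $H+tH'$. Induction, (1) and (3) give $\Delta(E)\ge0$. Lemma 2.1 finishes the proof. ∎

*Proof of Corollary C(2).* We first recall a construction of Terasoma [Te]. Choose distinct $z_0,\dots,z_N\in\overline{\mathbb F}_p$. For $1\le j\le n$, let $\Lambda_j\cong\mathbb P^j$ be the linear subspace of points $(h(z_0):\dots:h(z_N))$, where $h$ is a nonzero polynomial of degree at most $j$. Let $X_j$ be the preimage of $\Lambda_j$ under the map $(x_i)\mapsto(x_i^d)$.

At most $j$ coordinates vanish at any point of $\Lambda_j$, and any $j$ coordinates are linearly independent on $\Lambda_j$. Since $p\nmid d$, the power map is therefore transverse to $\Lambda_j$. So $X_j$ is a smooth complete intersection of forms of degree $d$, and in particular it is connected.

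Coordinatewise multiplication defines a morphism $X_1^n\to X_n$, because at most $n$ of the $N+1$ coordinates of a product vanish. It lies over the multiplication map $\Lambda_1^n\to\Lambda_n$. That map and $X_1^n\to\Lambda_1^n$ are finite and separable. Hence $X_1^n\to X_n$ is finite, separable and surjective. Theorem A thus applies to $X_n$ over every algebraically closed field of characteristic $p$.

Now let $(E,\theta)$ be semistable on $X$. It is defined over a finitely generated extension $K$ of $\overline{\mathbb F}_p$ containing the coefficients of $X$. These coefficients are algebraically independent. So $K$ contains the local ring of the coefficient space at a point defining $X_n$. That ring is dominated by a discrete valuation ring with fraction field $K$ (EGA II, 7.1.7).

Semistability is invariant under field extension, so we may enlarge the valuation ring to make its residue field algebraically closed. We obtain a smooth projective family in which $X$ specializes to $X_n$.

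Extend $E$ to a torsion-free sheaf on this family, and rescale $\theta$ so that it extends too. Langton's theorem for Higgs sheaves [L14, Theorem 5.1] says that a flat family with slope semistable generic fiber can be modified along the special fiber so that this fiber is also torsion-free and slope semistable. The number $\Delta(E)H^{n-2}$ is constant in a flat family. It is nonnegative on the special fiber by Theorem A. ∎

**Remark.** Sun asked whether Bogomolov's inequality holds in all ranks on every $W_2(k)$-liftable minimal surface with $c_1^2\le2c_2$ [Su, Question 1.5]. The answer is no, so these conditions cannot replace the hypothesis of Theorem B.

Take a complex surface $S_0$ with ample canonical class $K$ and $K^2>2c_2(S_0)$. Let $S\to S_0$ be the double cover defined by $\mathcal O(mK)$ and a smooth member of $|2mK|$, with $m\gg0$. Then $K_S$ is ample, and
$$K_S^2-2c_2(S)=(2-6m^2)K^2-4c_2(S_0)<0 .$$
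Spread the cover out over a smooth $\mathbb Z$-algebra and take a general closed geometric fiber of odd characteristic. The reduction of $S$ is minimal and lifts to $W_2(k)$. By [Su, §7], the reduction of $S_0$ carries a semistable bundle with $\Delta<0$. By the proof of Lemma 6.1, its pullback to the reduction of $S$ is also semistable with $\Delta<0$.
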